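\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\x}{{\rm x}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\boC}{\mathcal{C}}
\newcommand{\boM}{\mathcal{M}}
\newcommand{\boU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{On the Korteweg-de Vries long-wave approximation of the
Gross-Pitaevskii equation: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we give a short proof of a theorem of B\'ethuel, Gravejat, Saut
and Smets, which describes the small long waves of the Gross-Pitaevskii equation
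on the line by two uncoupled Korteweg-de Vries equations. We obtain the same
error estimate, for all times and under the same assumptions. One explicit change
of unknown removes the interaction of the two waves, and the energy is the only
conserved quantity of the Gross-Pitaevskii equation that we use.
\end{abstract}

\section{Introduction}

\subsection{Statement of the result}

This paper deals with the Gross-Pitaevskii equation
\begin{equation}
\label{GP}\tag{GP}
i \partial_t \Psi + \partial_\x^2 \Psi = \Psi (|\Psi|^2 - 1),
\qquad (\x,t) \in \R \times \R,
\end{equation}
for solutions with finite energy
$$E(\Psi) = \frac12 \int_\R |\partial_\x \Psi|^2
+ \frac14 \int_\R (1 - |\Psi|^2)^2,$$
and with its approximation by the Korteweg-de Vries equations
\begin{equation}
\label{KdV}\tag{KdV$^\pm$}
\partial_\tau \boU^\pm \mp \partial_x^3 \boU^\pm
\mp \boU^\pm \partial_x \boU^\pm = 0.
\end{equation}
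Let $X^m(\R)$ be the set of $u \in L^1_{\rm loc}(\R,\C)$ with $1 - |u|^2 \in L^2$
and $\partial_\x u \in H^{m-1}$. Apart from standard inequalities in Sobolev
spaces, we only quote the following two facts about the Cauchy problems, in which
$m$ is an integer.
\begin{itemize}
\item[(A)] (See \cite{Zhidkov,BGSS1}.) For $m \geq 1$ and $\Psi_0 \in X^m(\R)$,
equation \eqref{GP} has a unique solution $\Psi \in \boC^0(\R, X^m(\R))$ with
datum $\Psi_0$, and $E(\Psi)$ is constant. In particular, $\Psi$ is continuous
on $\R^2$, $1 - |\Psi| \in \boC^0(\R, L^2)$ and
$\partial_\x \Psi \in \boC^0(\R, H^{m-1})$.
\item[(B)] (See \cite{BonaSmith}.) For $m \geq 3$ and a real datum of $H^m$-norm
at most $M$, each equation \eqref{KdV} has a unique solution in
$\boC^0(\R,H^m)$. Its $H^m$-norm is bounded for all times by a constant depending
only on $m$ and $M$.
\end{itemize}

Given $0 < \eps < 1$, the long-wave regime corresponds to data of the form
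\begin{equation}
\label{data}
\Psi_0(\x) = \Big( 1 - \frac{\eps^2}{6} N_\eps^0(\eps \x) \Big)^\frac12
\exp \Big( \frac{i \eps}{6 \sqrt2} \Theta_\eps^0(\eps \x) \Big).
\end{equation}
The solutions under study never vanish (see \eqref{rho} below). We write
$$\Psi = \sqrt\rho \, e^{i \varphi}, \qquad \eta = 1 - \rho, \qquad
v = \partial_\x \varphi,$$
and define the left-going wave $U_\eps^-$ and the right-going wave $U_\eps^+$ by
\begin{equation}
\label{waves}
U_\eps^\pm(x^\pm,\tau) = \frac{3}{\eps^2} \big( \eta \mp \sqrt2\, v \big)(\x,t),
\qquad x^\pm = \eps(\x \mp \sqrt2\, t), \qquad \tau = \frac{\eps^3}{2\sqrt2}\, t.
\end{equation}
With the notation $\| f \|_\boM = \sup_{a,b \in \R} | \int_a^b f |$, the main
result of B\'ethuel, Gravejat, Saut and Smets in \cite{BGSS2} reads as follows.

\begin{theorem}[{\cite[Theorem 1]{BGSS2}}]
\label{main}
Let $k \geq 0$ be an integer and $K_0 > 0$. There are positive numbers $\eps_1$
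and $K_1$, depending only on $k$ and $K_0$, with the following property. Let
$0 < \eps \leq \eps_1$, and let $\Psi_0 \in X^{k+6}(\R)$ be of the form
\eqref{data}, with
\begin{equation}
\label{hyp}
\| N_\eps^0 \|_\boM + \| \partial_x \Theta_\eps^0 \|_\boM
+ \| N_\eps^0 \|_{H^{k+5}} + \eps \| \partial_x^{k+6} N_\eps^0 \|_{L^2}
+ \| \partial_x \Theta_\eps^0 \|_{H^{k+5}} \leq K_0.
\end{equation}
Then the solutions $\boU^\pm$ of \eqref{KdV} with data $U_\eps^\pm(\cdot,0)$
satisfy, for every $\tau \in \R$,
\begin{equation}
\label{goal}
\| U_\eps^-(\cdot,\tau) - \boU^-(\cdot,\tau) \|_{H^k}
+ \| U_\eps^+(\cdot,\tau) - \boU^+(\cdot,\tau) \|_{H^k}
\leq K_1 \eps^2 e^{K_1 |\tau|}.
\end{equation}
\end{theorem}

The proof in \cite{BGSS2} has two long parts. The first is a bound on the waves
in $H^3$, uniform in $\eps$ and $\tau$. It is imported from \cite{BGSS1}, where
it is derived from higher conserved quantities of \eqref{GP}. The second is the
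estimate of the interaction of the two waves \cite[Section 3]{BGSS2}, which takes
two rounds of integrations by parts in time, the later one in six cases. We need
neither part. The interaction is removed by the single identity \eqref{key}
below, and two elementary energy estimates take the place of the uniform bound.

Several other works address the same limit. General nonlinearities were treated
by Chiron and Rousset \cite{ChironRousset} and, with error bounds, by Chiron
\cite{Chiron}. Benzoni-Gavage and Chiron \cite{BenzoniChiron} obtained error
bounds for the Euler-Korteweg system, with one or two waves. More recently,
Schneider and Thorin \cite{SchneiderThorin} reached the rate $\eps^2$ by energy
estimates, for a single well-prepared wave and $\tau$ in a bounded interval.
These approaches do not rest on the integrability of \eqref{GP}, but as far as we
know they do not give \eqref{goal} for all times. Wegner \cite{Wegner} related
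the hierarchies of the two equations at leading order; as he points out, his
results do not contain Theorem \ref{main}.

\subsection{Main elements of the proof}

From now on, the assumptions of Theorem \ref{main} are in force, and $K$ denotes
positive constants depending only on $k$ and $K_0$. For small $\eps$, we have
$\frac12 \leq \rho(\cdot,0) \leq \frac32$, and $E(\Psi_0) \leq K \eps^3$ by
\eqref{data} and \eqref{hyp}. Since
$$\big\| 1 - |\Psi| \big\|_{L^\infty}^2 \leq \big\| 1 - |\Psi| \big\|_{H^1}^2
\leq \| \eta \|_{L^2}^2 + \| \partial_\x \Psi \|_{L^2}^2 \leq 4 E(\Psi_0),$$
we can fix $\eps_1 < 1$ so that
\begin{equation}
\label{rho}
\frac12 \leq \rho \leq 2 \quad \text{on } \R^2.
\end{equation}
No further smallness will be required. By (A), $\eta$ belongs to
$\boC^0(\R,H^{k+6})$, and
$$z = \frac{\partial_\x \Psi}{\Psi} = - \frac{\partial_\x \eta}{2\rho} + i v$$
belongs to $\boC^0(\R,H^{k+5})$. Equation \eqref{GP} gives
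\begin{equation}
\label{hydro}
\partial_t \eta = 2 \partial_\x (\rho v), \qquad
i \partial_t z + \partial_\x^2 z + 2 z \partial_\x z + \partial_\x \eta = 0,
\end{equation}
the second equation being the derivative in $\x$ of \eqref{GP} divided by $\Psi$.

Two symmetries preserve \eqref{GP} and \eqref{hyp}. Replacing $\Psi$ by
$\overline{\Psi}(-\x,-t)$ changes $U_\eps^\pm(x,\tau)$ into
$U_\eps^\pm(-x,-\tau)$, and likewise for $\boU^\pm$. We may therefore restrict
ourselves to $\tau \geq 0$. Replacing $\Psi$ by $\Psi(-\x,t)$ changes
$U_\eps^\pm(x,\tau)$ into $U_\eps^\mp(-x,\tau)$, and likewise for $\boU^\pm$.
This exchanges the two waves. We set
$$D_j(\tau) = \sum_\pm \| U_\eps^\pm(\cdot,\tau) - \boU^\pm(\cdot,\tau) \|_{H^j},
\qquad I = \big\{ \tau \geq 0 : D_{k+3} \leq 1 \text{ on } [0,\tau] \big\}.$$
The function $D_{k+3}$ is continuous and vanishes at $0$. Hence either
$I = [0,+\infty)$, or $I = [0,T]$ with $D_{k+3}(T) = 1$. By (B),
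\begin{equation}
\label{unif}
\| \boU^\pm(\cdot,\tau) \|_{H^{k+5}} \leq K \ \text{ for } \tau \geq 0, \qquad
\| U_\eps^\pm(\cdot,\tau) \|_{H^{k+3}} \leq K \ \text{ for } \tau \in I.
\end{equation}
The first step is to control two more derivatives on $I$.

\begin{prop}
\label{Exp}
For $\tau \in I$, we have
$\| U_\eps^\pm(\cdot,\tau) \|_{H^{k+5}} \leq K e^{K\tau}$.
\end{prop}

Outside $I$, we shall be content with a bound which degenerates as $\eps \to 0$.

\begin{prop}
\label{Poly}
There is a number $p \geq 0$, depending only on $k$, such that
$\| U_\eps^\pm(\cdot,\tau) \|_{H^k} \leq K \eps^{-p} (1 + \tau)^p$ for all
$\tau \geq 0$.
\end{prop}

In the frame of one wave, the other one travels at speed $8 \eps^{-2}$. Because
of this, the interaction term is the time derivative of an explicit function of
size $\eps^2$, up to an error of size $\eps^2$. Once this function is absorbed in
the unknown, one application of the Gronwall lemma yields

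\begin{prop}
\label{Err}
For $\tau \in I$, we have $D_k(\tau) \leq K \eps^2 e^{K\tau}$.
\end{prop}

We never need to know whether $I$ is bounded. If it ends at a time $T$, then
interpolation between Propositions \ref{Exp} and \ref{Err} forces
$\eps^{-1} \leq K e^{KT}$. From that time on, the exponential in \eqref{goal}
absorbs any fixed power of $\eps^{-1}$, so that Proposition \ref{Poly} suffices.

Each of the tools has antecedents. The estimate behind Proposition \ref{Exp} is
the one-dimensional case of the weighted estimate of B\'ethuel, Danchin and Smets
\cite{BDS}, which we reprove. Proposition \ref{Poly} is an instance of the
modified energy method for the growth of Sobolev norms (see e.g.
\cite{PTV,Thirouin}). Bounds are routinely transferred from a limit equation by
continuity, as in \eqref{unif}; see \cite{Harrop} for a recent example. System
\eqref{eqU}--\eqref{eqV} below, the use of its fast transport, and the control of
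a primitive by the $\boM$-norm all come from \cite{BGSS2}. Our change of unknown
recasts these ideas as a normal form in the sense of Shatah \cite{Shatah}.
Similar correctors and transformations are known for other counter-propagating
waves \cite{BenYoussefColin,BCL,Bambusi}. What we add is the observation that
such a corrector, built from the exact solution, requires no more regularity than
\eqref{hyp}, together with the above treatment of large times.

\subsection{Plan of the paper}

Section \ref{bounds} contains the proofs of Propositions \ref{Exp} and
\ref{Poly}, and Section \ref{interaction} that of Proposition \ref{Err}. Theorem
\ref{main} is deduced in Section \ref{conclusion}.

\section{Sobolev bounds for the two waves}
\label{bounds}

In this section, we compute in the original variables and write
$\partial = \partial_\x$. We use the classical consequence of the
Gagliardo-Nirenberg inequalities \cite{Nirenberg},
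\begin{equation}
\label{GN}
\| \partial^j f \, \partial^{n-j} g \|_{L^2} \leq C_n \big(
\| f \|_{L^\infty} \| \partial^n g \|_{L^2}
+ \| g \|_{L^\infty} \| \partial^n f \|_{L^2} \big), \qquad 0 \leq j \leq n,
\end{equation}
valid for bounded $f$ and $g$ with $\partial^n f, \partial^n g \in L^2$. Given
$1 \leq m \leq k+5$, the symbol $B(f,g)$ stands for any linear combination, with
real coefficients depending only on $m$, of the products
$$\partial^j f \, \partial^{m+1-j} g, \qquad 1 \leq j \leq m.$$

\subsection{An energy identity}

Let $L = i \partial_t + \partial^2 + \eta$, so that \eqref{GP} reads
$L \Psi = 0$. Propositions \ref{Exp} and \ref{Poly} correspond to two choices of
the function $u$ in the next lemma.

\begin{lemma}
\label{Energy}
Let $1 \leq m \leq k+5$, and let $u, h \in \boC^0(\R,L^2)$ satisfy
$L u = - \Psi \partial^{m+1} \eta + h$ in the sense of distributions. Then
\begin{equation}
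\label{energy}
\frac{d}{dt} \int_\R \Big( |u|^2 + \frac12 (\partial^m \eta)^2 \Big)
= 2 \int_\R \partial^{m+1} \eta \,
\big( \Im (\overline{\Psi} u) - \partial^m (\rho v) \big)
+ 2 \Im \int_\R \overline{u} h.
\end{equation}
\end{lemma}

\begin{proof}
The map $t \mapsto e^{-it\partial^2} u$ is of class $\boC^1$ with values in
$L^2$. As $e^{-it\partial^2}$ is unitary and $\eta$ is real, we get
$\frac{d}{dt} \int |u|^2 = 2 \Im \int \overline{u} \, L u$. Next, \eqref{hydro}
shows that $\partial^m \eta$ lies in $\boC^0(\R,H^1) \cap \boC^1(\R,H^{-1})$ and
that $\frac12 \frac{d}{dt} \int (\partial^m \eta)^2
= - 2 \int \partial^{m+1} \eta \, \partial^m (\rho v)$. The sum of these two
identities is \eqref{energy}.
\end{proof}

\subsection{Proof of Proposition \ref{Exp}}

For $0 \leq m \leq k+5$, let
$$\Gamma_m = \int_\R \Big( \rho |\partial^m z|^2
+ \frac12 (\partial^m \eta)^2 \Big).$$
The quantity $\Gamma_0 = 2 E(\Psi)$ is constant. For $m \geq 1$, we take
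$u = \Psi \partial^m z$. Since $L \Psi = 0$, we have
$L(\Psi \zeta) = \Psi (i \partial_t \zeta + \partial^2 \zeta
+ 2 z \partial \zeta)$ for $\zeta \in \boC^0(\R,L^2)$. Differentiating $m$ times
the equation for $z$ in \eqref{hydro}, we see that Lemma \ref{Energy} applies
with $h = \Psi B(z,z)$. Moreover,
$$\partial \big( \Im(\overline{\Psi} u) - \partial^m (\rho v) \big)
= \partial \big( \partial^m (\eta v) - \eta \partial^m v \big)
= v \partial^{m+1} \eta + B(\eta,v).$$
We integrate by parts in the first term on the right of \eqref{energy}, and use
$-2 \int v \, \partial^m \eta \, \partial^{m+1} \eta
= \int \partial v \, (\partial^m \eta)^2$. The result is
$$\frac{d \Gamma_m}{dt} = \int_\R \partial^m \eta \, B(\eta,v)
+ \Im \int_\R \rho \, \partial^m \overline{z} \, B(z,z).$$
Recall that $v = \Im z$. By \eqref{rho} and by \eqref{GN}, applied with $n = m-1$
to $\partial \eta$, $\partial v$ and $\partial z$,
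\begin{equation}
\label{tame}
\Big| \frac{d \Gamma_m}{dt} \Big| \leq K \big( \| \partial \eta \|_{L^\infty}
+ \| \partial z \|_{L^\infty} \big) \Gamma_m.
\end{equation}

It remains to count the powers of $\eps$. In view of \eqref{waves}, we have for
$0 \leq m \leq k+5$,
\begin{equation}
\label{scale}
\sum_\pm \| \partial_x^m U_\eps^\pm(\cdot,\tau) \|_{L^2}^2
= \frac{18}{\eps^{2m+3}} \int_\R \big( (\partial^m \eta)^2
+ 2 (\partial^m v)^2 \big)(\x,t) \, d\x \leq \frac{72}{\eps^{2m+3}} \Gamma_m(t).
\end{equation}
When $\tau \in I$, it follows from \eqref{waves}, \eqref{unif} and the Sobolev
embedding that $|\partial^j \eta| + |\partial^j v| \leq K \eps^{j+2}$ for
$j \leq 2$. Thus $|\partial \eta| + |\partial z| \leq K \eps^3$, and \eqref{tame}
gives $\Gamma_m(t) \leq \Gamma_m(0) e^{K\tau}$. At the initial time,
$$\eta(\x,0) = \frac{\eps^2}{6} N_\eps^0(\eps \x), \qquad
z(\x,0) = \eps^2 Y(\eps \x), \qquad
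Y = - \frac{\eps \partial_x N_\eps^0}{12 - 2 \eps^2 N_\eps^0}
+ \frac{i \, \partial_x \Theta_\eps^0}{6 \sqrt2},$$
and $\| Y \|_{H^{k+5}} \leq K$ by \eqref{hyp} and \eqref{rho}. Therefore
\begin{equation}
\label{initial}
\Gamma_m(0) \leq K \eps^{2m+3}, \qquad 0 \leq m \leq k+5,
\end{equation}
and the proposition follows from \eqref{scale}. \qed

\subsection{Proof of Proposition \ref{Poly}}

For $1 \leq m \leq k+1$, we now take $u = \partial^{m+1} \Psi$ and set
$$\Lambda_m = 1 + \int_\R \Big( |\partial^{m+1} \Psi|^2
+ \frac12 (\partial^m \eta)^2 \Big).$$
Since $\partial \Psi = z \Psi$, and since $z(\cdot,0)$ is bounded in $H^{k+5}$ by
\eqref{initial}, we have $\Lambda_m(0) \leq K$. Differentiating \eqref{GP} shows
that Lemma \ref{Energy} applies with $h = B(\eta,\Psi)$. As
$\rho v = \Im (\overline{\Psi} \partial \Psi)$, we also have
$\Im(\overline{\Psi} u) - \partial^m(\rho v) = \Im B(\overline{\Psi},\Psi)$.
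Hence
\begin{equation}
\label{dLambda}
\frac{d \Lambda_m}{dt} = \Im \int_\R \Big( \partial^{m+1} \eta \,
B(\overline{\Psi},\Psi) + \partial^{m+1} \overline{\Psi} \, B(\eta,\Psi) \Big).
\end{equation}
The point is that each term contains only one derivative of order $m+1$.

Let $f$ and $g$ be any of $\Psi$, $\overline{\Psi}$ and
$\eta = 1 - \Psi \overline{\Psi}$. By \eqref{rho}, the conservation of the energy
and \eqref{GN}, we have $\| \partial f \|_{L^2} \leq K$ and
$\| \partial^{m+1} f \|_{L^2} \leq K \Lambda_m^{1/2}$. By interpolation,
$\| \partial^j f \|_{L^2} \leq K \Lambda_m^{(j-1)/(2m)}$ for
$1 \leq j \leq m+1$. Consequently, for $1 \leq j \leq m$,
$$\| \partial^j f \, \partial^{m+1-j} g \|_{L^2}
\leq \| \partial^j f \|_{L^2}^\frac12 \| \partial^{j+1} f \|_{L^2}^\frac12
\| \partial^{m+1-j} g \|_{L^2} \leq K \Lambda_m^{\frac12 - \frac{1}{4m}}.$$
So \eqref{dLambda} is at most $K \Lambda_m^{1 - 1/(4m)}$, and
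$\Lambda_m(t) \leq K (1+t)^{4m}$ for $t \geq 0$.

The norms of $\partial \Psi$ and $\eta$ in $H^{k+1}$ are thus at most
$K (1+t)^{2k+2}$. By \eqref{rho} and the Leibniz formula, the $H^k$-norm of
$v = \Im(\partial \Psi / \Psi)$ is also at most $K$ times a power of $1+t$
depending only on $k$. We conclude with the equality in \eqref{scale}, since
$1 + t \leq 3 \eps^{-3} (1+\tau)$. \qed

\section{Removal of the interaction terms}
\label{interaction}

This section proves Proposition \ref{Err}. The symmetry which exchanges the two
waves leaves $I$ unchanged, so that it is enough to estimate
$U_\eps^- - \boU^-$. We work in the variables $x = x^-$ and $\tau$, and write
$\boU = \boU^-$.

\subsection{The change of unknown}

Set $N = 6 \eps^{-2} \eta$ and $W = 6 \sqrt2 \, \eps^{-2} v$. The real part of
the equation for $z$ in \eqref{hydro} is
$$\partial_t v = \partial_\x \Big( \eta - v^2
- \frac{\partial_\x^2 \eta}{2 \rho}
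- \frac{(\partial_\x \eta)^2}{4 \rho^2} \Big).$$
In the variables $(x,\tau)$, the equations for $\eta$ and $v$ therefore become
\begin{align*}
\partial_\tau N + \frac{4}{\eps^2} \partial_x (N - W)
& = - \frac23 \partial_x (N W),\\
\partial_\tau W - \frac{4}{\eps^2} \partial_x (N - W)
& = - \partial_x \Big( \frac13 W^2 + 2 \partial_x^2 N + 2 \eps^2 R \Big),
\qquad R = \frac{N \partial_x^2 N}{6 \rho} + \frac{(\partial_x N)^2}{12 \rho^2}.
\end{align*}
Let $U = \frac12 (N+W)$ and $V = \frac12 (N-W)$, so that $U = U_\eps^-$ and
$V(x,\tau) = U_\eps^+(x - 8\eps^{-2}\tau,\tau)$. The half-sum and the
half-difference of the two equations are
\begin{align}
\label{eqU}
\partial_\tau U + \partial_x^3 U + U \partial_x U
& = \partial_x F - \eps^2 \partial_x R,
& F & = \frac16 V^2 - \partial_x^2 V + \frac13 U V,\\
\label{eqV}
\partial_\tau V + \frac{8}{\eps^2} \partial_x V & = \partial_x G,
& G & = \partial_x^2 N + \frac16 W^2 - \frac13 N W + \eps^2 R.
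\end{align}
The term to be removed is $\partial_x F$. Define
\begin{equation}
\label{Ups}
\Upsilon(x,\tau) = \int_0^{x - 8\eps^{-2}\tau} V(y,0) \, dy
+ \int_0^\tau G \big( x - 8 \eps^{-2} (\tau - s), s \big) \, ds.
\end{equation}
Solving \eqref{eqV} along its characteristics, we find that
\begin{equation}
\label{eqUps}
\partial_x \Upsilon = V, \qquad
\partial_\tau \Upsilon = - \frac{8}{\eps^2} V + G.
\end{equation}
The corrector is
$$Q = \frac16 V^2 - \partial_x^2 V + \frac13 \partial_x (U \Upsilon).$$
We differentiate it in time, and substitute for $\partial_\tau V$ and
$\partial_\tau \Upsilon$ from \eqref{eqV} and \eqref{eqUps}. This gives
\begin{equation}
\label{key}
\partial_\tau Q = - \frac{8}{\eps^2} \partial_x F + S, \qquad
S = \frac13 V \partial_x G - \partial_x^3 G
+ \frac13 \partial_x \big( U G + \Upsilon \partial_\tau U \big).
\end{equation}
Now set
$$Z = U - \boU + \frac{\eps^2}{8} Q, \qquad a = \frac12 (U + \boU).$$
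We have $U \partial_x U - \boU \partial_x \boU = \partial_x (a (U - \boU))$. When
we subtract the equation for $\boU$ from \eqref{eqU} and add $\eps^2/8$ times
\eqref{key}, the term $\partial_x F$ cancels, and we are left with
\begin{equation}
\label{eqZ}
\partial_\tau Z + \partial_x^3 Z + \partial_x (a Z) = \eps^2 P, \qquad
P = \frac18 \big( S + \partial_x^3 Q + \partial_x (a Q) \big) - \partial_x R.
\end{equation}

\subsection{Proof of Proposition \ref{Err}}

Let us call a function \emph{controlled} in a given space if its norm in that
space is at most $K e^{K\tau}$ for $\tau \in I$. By Proposition \ref{Exp} and
\eqref{unif}, the functions $U$, $V$, $N$, $W$ and $a$ are controlled in
$H^{k+5}$. By \eqref{rho} and the algebra property of $H^{k+3}$, the functions
$R$, $F$ and $G$ are controlled in $H^{k+3}$. Equation \eqref{eqU}, which
contains no negative power of $\eps$, then shows that $\partial_\tau U$ is
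controlled in $H^{k+2}$. Next, \eqref{Ups} and \eqref{hyp} give
$$\| \Upsilon(\cdot,\tau) \|_{L^\infty} \leq \| V(\cdot,0) \|_\boM
+ \int_0^\tau \| G(\cdot,s) \|_{L^\infty} \, ds \leq K e^{K\tau}.$$
Since $\partial_x \Upsilon = V$, the function $\Upsilon$ is controlled in
$W^{k+4,\infty}$. It follows that $Q$ is controlled in $H^{k+3}$, and that $S$
and $P$ are controlled in $H^k$.

The same count of derivatives shows that
$Z \in \boC^0(I,H^{k+3}) \cap \boC^1(I,H^k)$. For $0 \leq j \leq k$, we may thus
differentiate \eqref{eqZ} $j$ times and take the scalar product with
$\partial_x^j Z$. The dispersive term contributes nothing. In the expansion of
$\int \partial_x^{j+1}(aZ) \, \partial_x^j Z$, the only term with $j+1$
derivatives on $Z$ is
$$\int_\R a \, \partial_x^{j+1} Z \, \partial_x^j Z
= - \frac12 \int_\R \partial_x a \, (\partial_x^j Z)^2.$$
By \eqref{unif}, we have $\| a \|_{W^{k+1,\infty}} \leq K$ on $I$, with no
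exponential factor. Summing over $j$, we obtain
$$\frac{d}{d\tau} \| Z \|_{H^k}^2
\leq K \| Z \|_{H^k}^2 + 2 \eps^2 \| P \|_{H^k} \| Z \|_{H^k}
\leq K \| Z \|_{H^k}^2 + K \eps^4 e^{K\tau}.$$
As $Z(\cdot,0) = \frac{\eps^2}{8} Q(\cdot,0)$, the Gronwall lemma yields
$\| Z(\cdot,\tau) \|_{H^k} \leq K \eps^2 e^{K\tau}$ on $I$. The same bound holds
for $U - \boU = Z - \frac{\eps^2}{8} Q$. \qed

\begin{remark}
The $\boM$-norm enters only through the bound on $\Upsilon$. The corresponding
part $\frac{\eps^2}{24} \Upsilon \partial_x U$ of the correction is, to first
order, a displacement of the wave $U$, proportional to the integral of the part
of the other wave which has crossed it.
\end{remark}

\section{Proof of Theorem \ref{main}}
\label{conclusion}

We must show that $D_k(\tau) \leq K \eps^2 e^{K\tau}$ for $\tau \geq 0$. On $I$,
this is Proposition \ref{Err}, so that we may assume that $I = [0,T]$ and
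$\tau \geq T$. Proposition \ref{Exp} and \eqref{unif} give
$D_{k+5}(T) \leq K e^{KT}$. By interpolation and Proposition \ref{Err},
$$1 = D_{k+3}(T) \leq K D_k(T)^\frac25 D_{k+5}(T)^\frac35
\leq K \eps^\frac45 e^{KT}.$$
Hence $\eps^{-1} \leq K e^{KT} \leq K e^{K\tau}$. Proposition \ref{Poly} and
\eqref{unif} now give
$$D_k(\tau) \leq K \eps^{-p} (1+\tau)^p
= K \eps^2 \, \eps^{-(p+2)} (1+\tau)^p \leq K \eps^2 e^{K\tau}.$$
All the constants depend only on $k$ and $K_0$, and in particular not on $T$.
This proves \eqref{goal}. \qed

\end{document}
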